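# Sharp equivalence and approximation theorems for inverse powers of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma_k$ be the $k$-th power of a graph and let $\Omega_k$ be its right adjoint. Wrochna proved that $\Omega_k$ preserves the $\mathbb Z_2$-homotopy type of the box complex. He also proved that a $\mathbb Z_2$-map between the box complexes of $G$ and $H$ yields a homomorphism $\Omega_k(G)\to H$ for large $k$. We prove sharp forms of both theorems.

The fractional power $\Gamma_\ell\Omega_k$ preserves the homotopy type of every box complex if and only if $2\ell\le k+1$. This gives a negative answer to Wrochna's question whether $\ell<k$ suffices. The least $k$ with $\Omega_k(G)\to H$ is, up to an additive 2, the least Lipschitz constant of a $\mathbb Z_2$-map between the box complexes. For colorings of graphs of bounded degree, this $k$ is bounded if one color beyond the topological lower bound is allowed. Without the spare color, its worst case is exponential for an odd number of colors and at least doubly exponential for an even number.

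## 1 Introduction

This paper concerns two families of graph operations, indexed by odd positive integers. The *power* $\Gamma_k(G)$ joins two vertices when $G$ has a walk of length exactly $k$ between them. The *inverse power* $\Omega_k$ is its right adjoint: writing $G\to H$ for the existence of a homomorphism,
$$\Gamma_k(T)\to G\quad\text{if and only if}\quad T\to\Omega_k(G).$$
It comes with a projection $p\colon\Omega_k(G)\to G$; definitions are in Section 2. Inverse powers go back to work on strongly independent color classes [GJS04] and on multiplicative graphs [Tar05]. The compositions $\Gamma_\ell\Omega_k$ behave like powers with exponent $\ell/k$, and such fractional powers describe the circular chromatic number [HT10].

Throughout, $k$ and $\ell$ are odd, and $G,H,K$ are finite loopless graphs with at least one edge.

**The topology of graphs.** The *box complex* $B(G)$ is a free $\mathbb Z_2$-space built from the complete bipartite subgraphs of $G$. A homomorphism $h$ induces a $\mathbb Z_2$-map $|h|$. Since $B(K_n)$ is the sphere $S^{n-2}$, this gives lower bounds on chromatic numbers. Wrochna [Wro19] proved two theorems relating $B$ to $\Omega_k$.

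* *Equivalence:* $|p|\colon B(\Omega_k(G))\to B(G)$ is a $\mathbb Z_2$-homotopy equivalence.
* *Approximation:* for every $\mathbb Z_2$-map $f\colon B(G)\to B(H)$ there are $k$ and $h\colon\Omega_k(G)\to H$ with $|h|\simeq_{\mathbb Z_2} f\circ|p|$.

Other functors with these two properties were known from [DS12]. The theorems for $\Omega_k$ have since been applied to promise constraint satisfaction [KOWŽ23], but to our knowledge they have not been sharpened. Wrochna asked whether all $\Gamma_\ell\Omega_k$ with $\ell<k$ preserve the homotopy type, and whether such properties follow from a general principle.

**Results.** The first question has a negative answer, with a threshold at exponent one half.

**Theorem 1 (Equivalence).**

1. *If $2\ell\le k+1$, then $p$ induces a $\mathbb Z_2$-homotopy equivalence $B(\Gamma_\ell\Omega_k(G))\to B(G)$ for every $G$.*
2. *If $k+1<2\ell\le 2k$, then $B(G)$ is a $\mathbb Z_2$-homotopy retract of $B(\Gamma_\ell\Omega_k(G))$ for every $G$. However, for $G=\Gamma_k(C_{4\ell})$ the latter space has a strictly larger second Betti number over $\mathbb F_2$.*
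3. *If $\ell>k$, then for $G=\Gamma_k(C_\ell)$ there is no $\mathbb Z_2$-map $B(\Gamma_\ell\Omega_k(G))\to B(G)$.*

Wrochna's theorem is the case $\ell=1$. The first failure with $\ell<k$ is $\Gamma_5\Omega_7$. As for a general principle, we show that the adjunction itself holds up to homotopy. Taking $T=K_2$ again gives Wrochna's theorem.

**Theorem 2 (Adjunction).** *For every finite graph $T$, the map $p$ induces a homotopy equivalence $\operatorname{Hom}(T,\Omega_k(G))\to\operatorname{Hom}(\Gamma_k(T),G)$.*

In the proof of the Approximation Theorem in [Wro19], $k$ is of the order of the maximum degree of $G$ divided by a Lebesgue number depending on $f$. To find the true value, we realize the box complex as
$$B(G)=\{(a,b)\in[0,1]^{V(G)}\times[0,1]^{V(G)}:\ \max a=\max b=1,\ \operatorname{supp}a\bowtie\operatorname{supp}b\}.$$
Here $P\bowtie Q$ means that all vertices of $P$ are adjacent to all vertices of $Q$. The action is $-(a,b)=(b,a)$, and the metric is the path metric of the supremum norm.

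Let $\lambda(G,H)$ be the infimum of the Lipschitz constants of $\mathbb Z_2$-maps $B(G)\to B(H)$, or $\infty$ if there are none. Let $\lambda(f)$ be the infimum within the $\mathbb Z_2$-homotopy class of $f$; it is always finite. A homomorphism $\Gamma_\ell\Omega_k(G)\to H$ *represents* $f$ if its restriction to $\Omega_k(G)$ induces a map $\mathbb Z_2$-homotopic to $f\circ|p|$.

**Theorem 3 (Approximation).** *We have*
$$\lambda(G,H)<k/\ell\ \Longrightarrow\ \Gamma_\ell\Omega_k(G)\to H\ \Longrightarrow\ \lambda(G,H)\le k/\ell .$$
*In particular, the least $k$ with $\Omega_k(G)\to H$ lies between $\lambda(G,H)$ and $\lambda(G,H)+2$.*

*Moreover, a $\mathbb Z_2$-map $f$ is represented by a homomorphism $\Gamma_\ell\Omega_k(G)\to H$ whenever $\lambda(f)<k/\max(\ell,3)$, and only if $\lambda(f)\le k/\ell$.*

The reason is that $\Omega_k(G)$ is essentially the Borsuk graph of $B(G)$ at scale $2/k$ (Lemma 13). Borsuk graphs of round spheres were related to the graphs $\Omega_k(K_n)$ in [ST06].

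We use Theorem 3 to find how large $k$ has to be for colorings. For $n\ge3$, let $\kappa_n(G)$ be the least $k$ with $\chi(\Omega_k(G))\le n$. It is finite exactly when there is a $\mathbb Z_2$-map $B(G)\to S^{n-2}$. We write $|G|$ for the number of vertices.

**Theorem 4 (Colorings).** *For every $\Delta$ there is $C$ such that (1) and (2) hold for all $G$ of maximum degree at most $\Delta$.*

1. *If $B(G)$ has a $\mathbb Z_2$-map to $S^{n-3}$, then $\kappa_n(G)\le C$.*
2. *If $n$ is odd and $\kappa_n(G)$ is finite, then $\kappa_n(G)\le C^{|G|}$.*
3. *For every $n\ge3$ there are arbitrarily large graphs of bounded degree with $2^{c|G|}\le\kappa_n(G)<\infty$, where $c=c(n)>0$. For even $n$ there are such graphs with $2^{2^{c|G|}}\le\kappa_n(G)<\infty$.*

Let $\operatorname{ind}B(G)$ be the least dimension of a sphere receiving a $\mathbb Z_2$-map from $B(G)$. By (1), a single $k$ gives
$$\operatorname{ind}B(G)+2\le\chi(\Omega_k(G))\le\operatorname{ind}B(G)+3$$
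for all graphs of maximum degree at most $\Delta$. By (3), the spare color cannot be saved. Section 3 shows that the dependence on $\Delta$ is also necessary.

### Multiplicative graphs

A graph $K$ is *multiplicative* if, whenever a product of two finite graphs maps to $K$, one of the factors does. Wrochna deduced from his theorems that $B(K)$ then has the same property for $\mathbb Z_2$-maps; see also [Mat19]. His motivating case was Hedetniemi's conjecture, that all cliques are multiplicative. It has since been refuted [Shi19], even for $K_4$ [Tar23]; see [Raa26] for its weak form. Many other multiplicative graphs are known [Tar05, TW19], and for all of them the implication holds with no loss in the Lipschitz constant.

**Theorem 5.** *Let $K$ be multiplicative, let $X,Y$ be length spaces with isometric involutions, and give $X\times Y$ the maximum metric. If there is an $L$-Lipschitz $\mathbb Z_2$-map $X\times Y\to B(K)$, with $L>0$, then there is one from $X$ or from $Y$ with the same $L$.*

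**Organization.** Section 2 contains definitions and two basic lemmas. Section 3 proves Theorem 5 and discusses what remains open. Section 4 derives Theorem 4 from Theorem 3. Theorems 1 and 2 are proved in Section 5, and Theorem 3 in Section 6.

## 2 Preliminaries

**Graphs.** Graphs are undirected. Auxiliary graphs may have loops, and Borsuk graphs are infinite. We write $\operatorname{CN}(A)$ for the set of common neighbors of $A$, and $N^i(x)$ for the set of ends of walks of length $i$ from $x$. A *biclique* is a pair $(P,Q)$ of non-empty vertex sets with $P\bowtie Q$.

**Graph functors.** Let $k=2r+1$. The vertices of $\Omega_k(G)$ are the tuples $\bar A=(A_0,\dots,A_r)$ of subsets of $V(G)$ with $|A_0|=1$ and $A_{i-1}\bowtie A_i$ for $1\le i\le r$. Two tuples $\bar A,\bar B$ are adjacent if
$$A_{i-1}\subseteq B_i,\quad B_{i-1}\subseteq A_i\quad(1\le i\le r),\qquad A_r\bowtie B_r.$$
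The vertex $p(\bar A)$ is the element of $A_0$.

The adjunction is explicit and holds for every graph $T$ (see [Wro19, Section 2]). If $f\colon T\to\Omega_k(G)$ is a homomorphism, then so is $p\circ f\colon\Gamma_k(T)\to G$. If $g\colon\Gamma_k(T)\to G$ is a homomorphism, then $x\mapsto(g(N^0(x)),\dots,g(N^r(x)))$ is a homomorphism $T\to\Omega_k(G)$ whose composition with $p$ is $g$.

A walk can be lengthened by going back and forth along an edge. Hence:

> $(\ast)$ If two vertices of $\Omega_k(G)$ are joined by an odd walk of length at most $k$, then their images under $p$ are adjacent.

**Topology.** We identify posets with their order complexes and use the following standard facts [Bjö95].

* Pointwise comparable order-preserving maps are homotopic.
* *Quillen's lemma.* An order-preserving map $f\colon Y\to Z$ is a homotopy equivalence if every $f^{-1}(Z_{\le\theta})$ is contractible.
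* *Carrier lemma.* Assign monotonically to each simplex of a complex a contractible subspace of a given space. Then some map sends each simplex into its subspace, and any two such maps are homotopic. For free $\mathbb Z_2$-complexes this also holds equivariantly.

We also use that a $\mathbb Z_2$-map between free $\mathbb Z_2$-complexes which is a homotopy equivalence is a $\mathbb Z_2$-homotopy equivalence.

**Box complex.** The poset $\operatorname{Hom}(T,G)$ consists of the maps $\eta$ from $V(T)$ to non-empty subsets of $V(G)$ with $\eta(x)\bowtie\eta(y)$ for all edges $xy$, ordered by inclusion. It is the face poset of a cell complex whose cells are products of simplices.

In particular, $\operatorname{Hom}(K_2,G)$ is the poset of bicliques. Sending $(P,Q)$ to the pair of indicator functions $(1_P,1_Q)$ identifies its order complex with a linear triangulation of $B(G)$. This space is $\mathbb Z_2$-homotopy equivalent to the simplicial box complex used in [Wro19]; see [Cso07].

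We write $\operatorname{dist}$ for the path metric, which is infinite between different components. We allow infinite distances in all length spaces. A map from a length space to $B(G)$ that is $L$-Lipschitz for the supremum norm is also $L$-Lipschitz for $\operatorname{dist}$.

A point $(a,b)\in B(G)$ *sees* a vertex $v$ if $a(v)>0$. If $z$ sees $v$, then $|h|(z)$ sees $h(v)$. If $z$ sees $v$ and $-z$ sees $w$, then $vw$ is an edge. For each $x=(a,b)$, fix a vertex $c(x)$ at which $a$ equals $1$. Every point at distance less than $1$ from $x$ sees $c(x)$.

**Lemma 6.** *Let $f,f'\colon X\to B(H)$ be $\mathbb Z_2$-maps such that $f(x)$ and $f'(x)$ see a common vertex for every $x$. Then $f\simeq_{\mathbb Z_2}f'$.*

*Proof.* Write $f(x)=(a,b)$ and $f'(x)=(a',b')$. The hypothesis at $x$ and at $-x$ shows that $\min(a,a')$ and $\min(b,b')$ are non-zero. Move both points linearly to this pair, rescaling each half to have maximum $1$. Supports only shrink, so the homotopy stays in $B(H)$. ∎

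**Borsuk graphs.** Let $X$ be a metric space with an isometric involution $x\mapsto-x$. The graph $X_{<\varepsilon}$ has vertex set $X$, and $x,y$ are adjacent if $\operatorname{dist}(x,-y)<\varepsilon$. The graph $X_{\le\varepsilon}$ is defined in the same way.

**Lemma 7.** *Let $X$ be a length space with an isometric involution.*

1. *The function $c$ is a homomorphism $B(H)_{<2}\to H$.*
2. *Every homomorphism $\phi\colon X_{<\varepsilon}\to H$ gives a $(2/\varepsilon)$-Lipschitz $\mathbb Z_2$-map $\widehat\phi\colon X\to B(H)$ such that $\widehat\phi(x)$ sees $\phi(x)$ for all $x$.*
3. *$\Gamma_\ell(X_{<\varepsilon})=X_{<\ell\varepsilon}$.*

*Proof.* (1) If $\operatorname{dist}(x,-y)<2$, some $z$ is at distance less than $1$ from both $x$ and $-y$. Then $z$ sees $c(x)$ and $-z$ sees $c(y)$.

(2) Put $\widehat\phi(x)=(a_x,a_{-x})$, where
$$a_x(w)=\max\bigl(0,\ 1-\tfrac2\varepsilon\operatorname{dist}(x,\phi^{-1}(w))\bigr).$$
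Then $a_x(\phi(x))=1$. Suppose $a_x(w)>0$ and $a_{-x}(w')>0$. Then $w=\phi(y)$ and $w'=\phi(y')$ for some $y,y'$ such that $y$ and $-y'$ are at distance less than $\varepsilon/2$ from $x$. So $ww'$ is an edge, and $\widehat\phi(x)\in B(H)$. Each coordinate is $(2/\varepsilon)$-Lipschitz.

(3) A walk $x_0,\dots,x_\ell$ is the same as a sequence $x_0,-x_1,x_2,\dots,-x_\ell$ with steps shorter than $\varepsilon$. In a length space, such a sequence exists exactly when $\operatorname{dist}(x_0,-x_\ell)<\ell\varepsilon$. ∎

Suppose $X$ is compact and $f\colon X\to B(H)$ is any $\mathbb Z_2$-map. By uniform continuity, $c\circ f$ is a homomorphism $X_{<\varepsilon}\to H$ for small $\varepsilon$. By Lemma 6, $f$ is $\mathbb Z_2$-homotopic to the Lipschitz map $\widehat{c\circ f}$. Thus $\lambda(f)$ is finite, and Theorems 3 and 5 contain the corresponding theorems of [Wro19].

## 3 Multiplicativity and colorings

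### Proof of Theorem 5

Let $f$ be the given map and put $\varepsilon=2/L$. By Lemma 7(1), $c\circ f$ is a homomorphism to $K$ from
$$(X\times Y)_{<\varepsilon}=X_{<\varepsilon}\times Y_{<\varepsilon}.$$
If neither factor mapped to $K$, then by compactness each would have a finite subgraph not mapping to $K$. This contradicts multiplicativity. So one factor maps to $K$, and Lemma 7(2) gives the required map. ∎

### The degree bound is necessary

We show that for $n\ge4$ the constant in Theorem 4(1) must depend on $\Delta$. Given $k$, take a graph $F$ of girth greater than $4k+1$ and chromatic number greater than $n$, and let $G=\Gamma_k(F)$. Then $F\to\Omega_k(G)$, so $\Omega_k(G)$ is not $n$-colorable. Since $\Omega_k(G)\to\Omega_{k'}(G)$ for $k'\le k$, we get $\kappa_n(G)>k$.

On the other hand, let $(P,Q)$ be a biclique of $G$. The walks of length $k$ from $\{1\}\times P$ to $\{2\}\times Q$ form a subgraph of $K_2\times F$. Any two of its vertices lie on a closed walk of length $4k$ in it, so it has diameter at most $2k$. By the girth assumption it is a tree. The carrier lemma gives a $\mathbb Z_2$-map from $B(G)$ to the free one-dimensional complex $K_2\times F$, and hence to $S^1$.

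### Open questions

Our proof gives no explicit constant in Theorem 4(1). Is it polynomial in $\Delta$?

Theorem 3 does not decide the boundary case $\lambda(G,H)=k/\ell$. For a prescribed homotopy class and $\ell=1$ it leaves a factor of 3, and we do not know the best factor.

Finally, which longer compositions of powers and inverse powers preserve the homotopy type?

## 4 Proof of the Coloring Theorem 4

Put $d=n-2$ and regard $S^d$ as the unit sphere of the hyperplane $\sum x_i=0$ in $\mathbb R^n$. There are Lipschitz $\mathbb Z_2$-maps in both directions between $S^d$ and $B(K_n)$. In one direction, rescale the positive and negative parts of $x$. In the other, project $a-b$ to the hyperplane and normalize.

By Theorem 3, it therefore suffices to estimate Lipschitz constants of $\mathbb Z_2$-maps $B(G)\to S^d$.

### Upper bounds

We may assume $n\le\Delta$, as otherwise $\kappa_n(G)=1$. All constants here depend only on $\Delta$.

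Let $X=B(G)/\mathbb Z_2$. Chains of bicliques make $X$ a complex of ordered simplices, of dimension at most $D=2\Delta$, with $O(|G|)$ simplices. In the supremum norm, each $i$-simplex is isometric to $\{1\ge t_1\ge\dots\ge t_i\ge0\}$.

A $\mathbb Z_2$-map $B(G)\to S^d$ corresponds to a map $X\to\mathbb RP^d$ that pulls the double cover back to $B(G)\to X$. Call such a map *admissible*. Admissibility is invariant under homotopy. If an admissible map is $L$-Lipschitz on each simplex, then its lift is $L$-Lipschitz for $\operatorname{dist}$.

The next lemma adapts a method of quantitative topology due to Ferry and Weinberger [FW13] and to Chambers, Dotterrer, Manin and Weinberger [CDMW18].

**Lemma 8.** *Let $M$ be a fixed closed oriented Riemannian $m$-manifold, with fundamental class $[M]\in H^m(M;\mathbb Z)$. Suppose that the corresponding map $M\to K(\mathbb Z,m)$ has a connected homotopy fiber with finite homotopy groups. Let $f\colon X\to M$ be such that $f^*[M]$ is represented by an integral cocycle with entries of absolute value at most $R$, where $R\ge2$. Then $f$ is homotopic to a map that is $R^{O(1)}$-Lipschitz on each simplex.*

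*Proof.* Let $X'$ be the $j$-th barycentric subdivision of $X$. Integrating the Whitney form of the cocycle over the $m$-simplices of $X'$ gives a real cocycle $u_1$. Its entries are $O(R\,(D/(D+1))^j)$, so they are at most $1$ in absolute value for some $j=O(\log R)$.

Let $u_2$ be an integral cocycle on $X'$ representing $f^*[M]$. Then $u_2=u_1+\delta b$ for a real cochain $b$. The integral cocycle
$$u=u_2-\delta\lfloor b\rfloor=u_1+\delta(b-\lfloor b\rfloor)$$
represents $f^*[M]$ and has entries of absolute value at most $m+2$.

Take the simplicial model of $K(\mathbb Z,m)$ whose simplices are the normalized $m$-cocycles on standard simplices. Replace $M\to K(\mathbb Z,m)$ by a minimal Kan fibration $E\to K(\mathbb Z,m)$, with a homotopy equivalence $g\colon|E|\to M$. A minimal fibration is a fiber bundle, and a connected minimal Kan complex with finite homotopy groups has finitely many simplices in each dimension [May67].

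Hence the simplices of dimension at most $D$ lying over cocycles bounded by $m+2$ generate a finite simplicial subset $E'\subseteq E$, independent of $G$. After a homotopy, $g$ is Lipschitz on each simplex of $E'$.

The cocycle $u$ is a simplicial map $X'\to K(\mathbb Z,m)$. By homotopy lifting, it has a simplicial lift $f'\colon X'\to E$ with $g\circ f'\simeq f$. This lift lands in $E'$. Each simplex of $X'$ is the image of a standard simplex under an affine map with a $2^{O(j)}$-Lipschitz inverse. So $g\circ f'$ is $R^{O(1)}$-Lipschitz on each simplex of $X$. ∎

By Serre's finiteness theorem [Ser53], the hypothesis on $M$ holds when $m\ge3$ is odd, $\pi_1(M)$ is finite, and the universal cover is a rational homology sphere. It also holds for the circle.

*Proof of Theorem 4(1).* For $n=3$ the graph is bipartite, so let $d\ge2$. We claim that the inclusion $\mathbb RP^{d-1}\to\mathbb RP^d$ factors smoothly through a manifold $M$ as in Lemma 8, of dimension greater than $d-1$.

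For odd $d$, take $M=\mathbb RP^d$.

For even $d$, let $V$ be the manifold of orthonormal pairs $(x,y)$ in $\mathbb R^{d+1}$, and let $M=V/\{\pm1\}$. The manifold $V$ is a rational homology $(2d-1)$-sphere. It is simply connected for $d\ge4$ and equals $\mathbb RP^3$ for $d=2$. The involution is part of a circle action, so $M$ is orientable. The factorization is given by $x\mapsto(x,Jx)$ and $(x,y)\mapsto x$, where $J$ is a complex structure on $\mathbb R^d$.

An admissible map $X\to\mathbb RP^{d-1}$ now gives a map $f\colon X\to M$ with $f^*[M]=0$. Apply Lemma 8 with the zero cocycle and $R=2$, and compose with $M\to\mathbb RP^d$. The resulting admissible map has a bounded Lipschitz constant. ∎

*Proof of Theorem 4(2).* Here $d$ is odd. Let $U\subseteq H^d(X;\mathbb Z)$ be the non-empty set of classes $f^*[\mathbb RP^d]$ of admissible maps $f$. We first show that $U$ is periodic; a similar periodicity underlies the algorithm of [Vok17].

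Serre [Ser53] proved that, for odd $d$, every class in $H^d$ of a finite complex has a non-zero multiple induced by a map to $S^d$. Apply this to a finite skeleton of $K(\mathbb Z,d)$. We obtain a constant $m_0\ge1$ such that for each $v\in H^d(X;\mathbb Z)$ some $g\colon X\to S^d$ has $g^*[S^d]=m_0v$.

The map $(x,y)\mapsto x-2\langle x,y\rangle y$ from $S^d\times S^d$ to $S^d$ is odd in $x$. It has degree $-1$ in $x$ and degree $\pm2$ in $y$. So it induces $\mu\colon\mathbb RP^d\times S^d\to\mathbb RP^d$ with
$$\mu^*[\mathbb RP^d]=-[\mathbb RP^d]\pm4[S^d].$$
If $f$ is admissible, so is $\mu(f,g)$. Applying this twice gives $U+4m_0H^d(X;\mathbb Z)\subseteq U$.

The $d$-cocycles form the kernel of an integer matrix with $s=O(|G|)$ columns, whose rows have $\ell_1$-norm at most $d+2$. By Cramer's rule, the rational kernel has a basis of integer vectors with entries at most $(d+2)^s$ in absolute value.

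Take an integral cocycle representing a class in $U$, and reduce its coordinates in this basis modulo $4m_0$. The result is integral, still represents a class in $U$, and has entries at most $4m_0s(d+2)^s=2^{O(|G|)}$ in absolute value. Lemma 8 with $M=\mathbb RP^d$ completes the proof. ∎

### Lower bounds

We encode equations by cells, using Whitehead products as in [ČKM+14]. Constants now depend only on $d$.

**Lemma 9.** *Let $\Sigma$ be a system of $m$ equations in integer unknowns $x_0,x_1,\dots$, each of the form $x_i=x_j$, or $x_i=x_j+x_{j'}$, or, if $d$ is even, $x_ix_j=x_{i'}x_{j'}$. One can construct a graph $G$ of bounded degree with $O(m)$ vertices such that:*

* *$B(G)$ has a $\mathbb Z_2$-map to $S^d$ if and only if $\Sigma$ has a solution with $x_0$ odd;*
* *an $L$-Lipschitz such map gives such a solution with all $|x_i|=O(L^d)$.*

*Proof.* Replace each unknown by a chain of equal copies. We may then assume that each equation has distinct unknowns and that each unknown occurs at most three times. For each unknown take a sphere $S_i$, triangulated as the boundary of the $(d+1)$-dimensional cross-polytope.

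For each equation, join its spheres by arcs to a new base point, and let $\iota_i$ denote the class of $S_i$. Attach a cell along
$$\iota_i-\iota_j,\qquad \iota_i-\iota_j-\iota_{j'},\qquad\text{or}\qquad[\iota_i,\iota_j]-[\iota_{i'},\iota_{j'}],$$
according to the type of the equation. Use one fixed triangulated model for each type, and subdivide once after gluing to obtain a simplicial complex $W$.

For even $d$, the Whitehead square has infinite order in $\pi_{2d-1}(S^d)$. Hence maps $S_i\to S^d$ extend to $W$ exactly when their degrees solve $\Sigma$.

Glue two copies of $W$ along $S_0$ by the antipodal map. This gives a free $\mathbb Z_2$-complex $Z$ with $O(m)$ simplices and a bounded number of simplices at each vertex. The degrees of odd self-maps of $S^d$ are exactly the odd integers. So the degrees of $\mathbb Z_2$-maps $Z\to S^d$ on the spheres $S_i$ are exactly the solutions with $x_0$ odd.

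Let $G$ have the simplices of $Z$ as vertices, with $\sigma$ adjacent to $\tau$ when $\sigma$ and $-\tau$ are comparable. Csorba [Cso07] proved that $B(G)\simeq_{\mathbb Z_2}Z$, which gives the first claim.

Sending a chain $\mathcal C$ of simplices to the biclique $(\mathcal C,-\mathcal C)$ defines a simplicial $\mathbb Z_2$-map from the second barycentric subdivision of $Z$ to $B(G)$. It has a bounded Lipschitz constant on each $S_i$. Its composition with an $L$-Lipschitz map to $S^d$ therefore has degree $O(L^d)$ on each $S_i$. ∎

*Proof of Theorem 4(3).* The system $x_{i+1}=x_i+x_i$ for $0\le i<m$ is solvable with $x_0=1$, and it forces $x_m=2^mx_0$. For even $d$, the system
$$x_1=x_0+x_0,\qquad x_{i+1}x_0=x_ix_i\quad(1\le i<m)$$
is solvable with $x_0=1$, and for odd $x_0$ it forces $x_m=2^{2^{m-1}}x_0$. By Lemma 9 and Theorem 3, the corresponding graphs have finite $\kappa_n(G)$ and satisfy $|x_m|=O(\kappa_n(G)^d)$. ∎

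*Remark.* For even $n$, no computable upper bound should be expected. By Lemma 9, such a bound would decide whether $\Sigma$ has a solution with $x_0$ odd. After dividing the unknowns by $x_0$, this is solvability of polynomial equations in $\mathbb Z_{(2)}$. That problem includes solvability in $\mathbb Q$: each rational is $y/z$ with $y,z\in\mathbb Z_{(2)}$, and $z\ne0$ is expressed by $zw=1+s_1^2+\dots+s_4^2$. Solvability in $\mathbb Q$ is undecidable according to the preprint [OAI26]. None of our theorems depends on this.

## 5 Proof of the Equivalence Theorem 1 and of Theorem 2

### The adjunction

We use a relative form of the $\times$-homotopies of Dochtermann [Doc09]. Let $F$ be a finite graph with a homomorphism $\pi\colon F\to T$. Let $\operatorname{Sec}(F)$ be the poset of those $\eta\in\operatorname{Hom}(T,F)$ with $\eta(x)\subseteq\pi^{-1}(x)$ for all $x$.

Call $F$ *trivial over $T$* if $\pi$ is onto on vertices and there are maps $\phi_0=\mathrm{id},\phi_1,\dots,\phi_m$ from $V(F)$ to itself, with $\pi\phi_i=\pi$, such that:

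* (a) if $\alpha\beta$ is an edge and $|i-j|\le1$, then $\phi_i(\alpha)\phi_j(\beta)$ is an edge;
* (b) two vertices in the image of $\phi_m$ are adjacent whenever their images in $T$ are.

**Lemma 10.** *If $F$ is trivial over $T$, then $\operatorname{Sec}(F)$ is contractible. If $F$ is trivial over $K_2$, then so is $\Gamma_\ell(F)$. Every path with at least one edge is trivial over $K_2$.*

*Proof.* By (b), $\eta^*(x)=\pi^{-1}(x)\cap\operatorname{im}\phi_m$ defines an element of $\operatorname{Sec}(F)$. By (a), all terms of
$$\eta\ \subseteq\ \phi_0\eta\cup\phi_1\eta\ \supseteq\ \phi_1\eta\ \subseteq\ \cdots\ \supseteq\ \phi_m\eta\ \subseteq\ \eta^*$$
define order-preserving self-maps of $\operatorname{Sec}(F)$. So the identity is homotopic to a constant.

The same maps work for $\Gamma_\ell(F)$: apply $\phi_i$ to the first vertex of a walk and $\phi_j$ to the others. For a path, repeatedly fold an end vertex onto the vertex at distance two, until one edge remains. ∎

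For $\theta\in\operatorname{Hom}(\Gamma_k(T),G)$, let $F_\theta$ be the subgraph of $T\times\Omega_k(G)$ induced on the pairs $(x,\bar A)$ with $A_0\subseteq\theta(x)$.

**Lemma 11.** *$F_\theta$ is trivial over $T$.*

*Proof.* Put $\theta_i(x)=\bigcup_{y\in N^i(x)}\theta(y)$. Vertices joined in $T$ by an odd walk of length at most $k$ are adjacent in $\Gamma_k(T)$. Hence $\theta_{i-1}(x)\bowtie\theta_i(x)$ for $1\le i\le r$. For an edge $xy$ we also have $\theta_{i-1}(x)\subseteq\theta_i(y)$ and $\theta_r(x)\bowtie\theta_r(y)$.

We change $(x,\bar A)$ in $2r$ steps, and let $\phi_j$ be the result of the first $j$ steps.

* In the first phase, replace $A_i$ by $A_i\cap\theta_i(x)$, for $i=1,\dots,r$ in this order.
* In the second phase, replace the $i$-th set by $\theta_i(x)$, for $i=r,\dots,1$ in this order.

The set $A_0\subseteq\theta_0(x)$ never changes. All conditions involving $\bowtie$ are preserved: in the first phase the sets only shrink, and in the second they lie in the sets $\theta_i$.

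Now consider a containment $A_{i-1}\subseteq B_i$ for adjacent $(x,\bar A)$ and $(y,\bar B)$. In the first phase, $A_{i-1}$ lies in $\theta_{i-1}(x)$ one step before $B_i$ is cut down to $B_i\cap\theta_i(y)$. In the second phase, $B_i$ is enlarged to $\theta_i(y)$ one step before $A_{i-1}$ is enlarged. So the containment survives even when the two tuples are one step apart. This proves (a).

The final tuples are $(\{v\},\theta_1(x),\dots,\theta_r(x))$ with $v\in\theta(x)$. They exist for every $x$ and satisfy (b). ∎

*Proof of Theorem 2.* By $(\ast)$, applying $p$ gives an order-preserving map $p_*\colon\operatorname{Hom}(T,\Omega_k(G))\to\operatorname{Hom}(\Gamma_k(T),G)$. The preimage of the set of elements below $\theta$ is $\operatorname{Sec}(F_\theta)$. It is contractible by Lemmas 10 and 11, so Quillen's lemma applies. ∎

### Below the threshold

*Proof of Theorem 1(1).* Let $Y=\operatorname{Hom}(K_2,\Gamma_\ell\Omega_k(G))$ and $Z=\operatorname{Hom}(K_2,G)$. For $\theta\in Z$, regard $Y_\theta=\operatorname{Sec}(\Gamma_\ell(F_\theta))$ as a subposet of $Y$. It is contractible by Lemmas 10 and 11, it grows with $\theta$, and $p_*(Y_\theta)\subseteq Z_{\le\theta}$.

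For $\sigma=(\mathcal A,\mathcal B)\in Y$, consider all walks of length $\ell$ in $\Omega_k(G)$ from $\mathcal A$ to $\mathcal B$. Let $P$ and $Q$ be the images under $p$ of the vertices at even and at odd positions, respectively.

Any two of these walks extend to a closed walk of length $4\ell$ that visits $\mathcal A,\mathcal B,\mathcal A,\mathcal B$ in turn. So a vertex at an even position and a vertex at an odd position are joined by an odd walk of length at most $2\ell-1\le k$. By $(\ast)$, $q(\sigma)=(P,Q)$ is a biclique of $G$. The map $q\colon Y\to Z$ is order-preserving, $q\ge p_*$, and $\sigma\in Y_{q(\sigma)}$.

The carrier lemma gives a continuous map $s\colon Z\to Y$ sending each $Z_{\le\theta}$ into $Y_\theta$. Both $p_*s$ and the identity of $Z$ are carried by $\theta\mapsto Z_{\le\theta}$. Both $sq$ and the identity of $Y$ are carried by $\sigma\mapsto Y_{q(\sigma)}$. As $q\simeq p_*$, the map $p_*$ is a homotopy equivalence. It is equivariant, and both actions are free. ∎

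### Above the threshold

*Proof of Theorem 1(3).* Since $\ell>k$, the graph $G=\Gamma_k(C_\ell)$ has no loops. By adjunction $C_\ell\to\Omega_k(G)$, so $\Gamma_\ell\Omega_k(G)$ has a loop. Its box complex thus has a fixed point, whereas $B(G)$ has none. ∎

It remains to prove (2). For every $G$ and $\ell\le k$, the composition
$$B(\Omega_k(G))\subseteq B(\Gamma_\ell\Omega_k(G))\to B(G)$$
is a $\mathbb Z_2$-homotopy equivalence by Theorem 2. This gives the retraction.

From now on assume $k+3\le2\ell\le2k$, and put $G=\Gamma_k(C_{4\ell})$ and $H=\Omega_k(G)$. The vertex set of $G$ is $\mathbb Z_{4\ell}$. Two vertices are adjacent when their cyclic distance is odd and at most $k$.

The extra homology will come from a closed walk that cannot be shortened. Closed geodesics play a similar role in Vietoris–Rips complexes [AA17, Vir22].

Call a closed walk $(z_i)_{i\in\mathbb Z_{4\ell}}$ in $H$ *tight* if $p(z_i)=i$ for all $i$. The adjunction, applied to the identity of $G$, shows that a tight walk exists.

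**Lemma 12.** *Let $z$ be tight, and let $y_0,\dots,y_{2\ell}$ be a walk in $H$ from $z_t$ to $z_{t+2\ell}$. Then either $p(y_i)=t+i$ for all $i$, or $p(y_i)=t-i$ for all $i$.*

*Proof.* By rotational symmetry assume $t=0$. Write $c_i=p(y_i)$, and let $\|c\|$ be the cyclic distance from $c$ to $0$. Note that $c_i\equiv i\pmod2$.

*Step 1: $\|c_i\|\le i$ for $i\le k$.* Otherwise we may assume, by reflection, that $c_i=c$ with $i+2\le c\le2\ell$. Put
$$j=\max(i-k,\ c+k+2-4\ell).$$
Then $i+j$ is odd. Also $|j|\le k-i$, because $c+i+2\le4\ell$. So $y_i$ and $z_j$ are joined through $z_0$ by an odd walk of length at most $k$. But
$$c-j=\min(c-i+k,\ 4\ell-k-2)$$
lies between $k+2$ and $4\ell-k-2$. This contradicts $(\ast)$.

The same argument from the other end gives $\|c_i-2\ell\|\le2\ell-i$ for $i\ge2\ell-k$. That is, $\|c_i\|\ge i$ for these $i$.

*Step 2: $\|c_i\|=i$ for all $i$.* For $2\ell-k\le i\le k$ this follows from Step 1. For $0\le i\le2\ell-k$, Step 1 and the inequality $2\ell-k\le k$ give $\|c_i\|\le i$ and $\|c_{i+k}\|\ge i+k$. By $(\ast)$ we have $\|c_{i+k}-c_i\|\le k$, so both inequalities are equalities. This covers all remaining indices.

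*Step 3: the signs agree.* By reflection assume $c_\ell=\ell$. We work outwards from the middle. Let $1\le i<\ell$, and suppose $c_j=j$ whenever $i<j<2\ell-i$. Take $j=\max(i+1,\ k+2-i)$. Then $j-i$ is odd, $1\le j-i\le k$, and $k+2\le i+j<2\ell$. In particular $c_j=j$.

If $c_i=-i$, then $\|c_j-c_i\|=i+j>k$, contradicting $(\ast)$. So $c_i=i$. Symmetrically, $c_{2\ell-i}=2\ell-i$. ∎

*Proof of Theorem 1(2).* The parity of $p$ gives homomorphisms from $H$ and $\Gamma_\ell(H)$ to $K_2$. Let $Y=\operatorname{Sec}(\Gamma_\ell(H))$ and $Y_0=\operatorname{Sec}(H)$, regarded as cell complexes. Then $B(\Gamma_\ell(H))$ consists of two copies of $Y$, and $B(H)\simeq B(G)$ consists of two copies of $Y_0$.

By the retraction above, the inclusion $Y_0\subseteq Y$ is injective on homology. It therefore suffices to show that $H_2(Y,Y_0;\mathbb F_2)\ne0$.

Call a 2-cell of $Y$ *special* if it is the square $(\{z_0,z_{2\ell}\},\{z_\ell,z_{3\ell}\})$ for some tight walk $z$. Let $\omega$ be the 2-cochain that equals $1$ exactly on the special cells.

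*The cochain $\omega$ is a cocycle.* The 3-cells are tetrahedra, which have no square faces, and prisms, which have three. Suppose a prism has a special face, given by $z$. Then the prism is
$$(\{z_0,z_{2\ell}\},\{z_\ell,z_{3\ell},\bar B\})\quad\text{or}\quad(\{z_0,z_{2\ell},\bar A\},\{z_\ell,z_{3\ell}\}).$$
In the first case, $H$ has a walk of length $2\ell$ from $z_0$ to $z_{2\ell}$ with midpoint $\bar B$. By Lemma 12, it can replace one half of $z$ to give another tight walk. So a second square of the prism is special. The third is not, since two of its four defining vertices have the same image under $p$. The second case is the same, with $t=\ell$.

*The cochain $\omega$ vanishes on $Y_0$.* If a special square lay in $Y_0$, then $z_\ell$ would be adjacent in $H$ to both $z_0$ and $z_{2\ell}$. There would then be a walk of length $2\ell$ from $z_0$ to $z_{2\ell}$ that begins $z_0,z_\ell,z_0$. This contradicts Lemma 12.

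*The cochain $\omega$ is non-zero on a relative cycle.* Fix a tight walk $z$, with special square $\sigma$. For $j\in\mathbb Z_4$, let $R_j$ be the path $z_{j\ell},\dots,z_{(j+1)\ell}$. Let $e_j$ be the 0-cell of $Y$ formed by the two ends of $R_j$, and let $f_j$ be a 0-cell of $Y_0$ formed by an edge of $R_j$.

The boundary of $\sigma$ is the sum of the four 1-cells $[e_{j-1},e_j]$. The $j$-th of them lies in
$$Y^{(j)}=\operatorname{Sec}(\Gamma_\ell(R_{j-1}\cup R_j)).$$
By Lemma 10, we can choose a 1-chain $\alpha_j$ from $e_j$ to $f_j$ in $\operatorname{Sec}(\Gamma_\ell(R_j))$. We can also choose a 1-chain $\beta_j$ from $f_{j-1}$ to $f_j$ in $\operatorname{Sec}(R_{j-1}\cup R_j)\subseteq Y_0$. As $Y^{(j)}$ is contractible,
$$[e_{j-1},e_j]+\alpha_{j-1}+\alpha_j+\beta_j=\partial\tau_j$$
for some 2-chain $\tau_j$ in $Y^{(j)}$.

No vertex of $R_{j-1}\cup R_j$ projects to $(j+2)\ell$, so $Y^{(j)}$ has no special cell. Hence $\sigma+\sum_j\tau_j$ has boundary $\sum_j\beta_j$ in $Y_0$, and $\omega$ takes the value $1$ on it. ∎

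## 6 Proof of the Approximation Theorem 3

We first place $\Omega_k(G)$ between the open and the closed Borsuk graph of $B(G)$ at the same scale.

**Lemma 13.** *There are homomorphisms*
$$B(G)_{<2/k}\ \xrightarrow{\ \rho\ }\ \Omega_k(G)\ \xrightarrow{\ e\ }\ B(G)_{\le2/k},$$
*with $p\circ\rho=c$.*

*Proof.* By Lemma 7, $c$ is a homomorphism $\Gamma_k(B(G)_{<2/k})\to G$. The adjunction gives $\rho$.

Isolated vertices of $\Omega_k(G)$ may be mapped by $e$ anywhere. Extend each non-isolated tuple $\bar A$ by $A_{r+1}=\operatorname{CN}(A_r)$. If $\bar A$ and $\bar B$ are adjacent, then $A_i\subseteq B_{i+1}$ for all $i\le r$. So the even-indexed sets of $\bar A$ increase, as do the odd-indexed ones, and $A_1\ne\emptyset$.

Define $e(\bar A)=(a,b)$ as follows. If $i\le r+1$ is the least even index with $v\in A_i$, put
$$a(v)=1-\tfrac2k\max(0,\ i-1).$$
If there is no such index, put $a(v)=0$. Define $b$ in the same way from the odd indices. Both functions have maximum $1$, and their supports are $A_r$ and $A_{r+1}$ in some order. So $e(\bar A)\in B(G)$.

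Next we define a midpoint for each biclique $\sigma=(\mathcal A,\mathcal B)$ of $\Omega_k(G)$. For $0\le i\le r+1$, let
$$S_i=\bigcup_{\bar A\in\mathcal A}A_i\quad(i\text{ even}),\qquad S_i=\bigcup_{\bar B\in\mathcal B}B_i\quad(i\text{ odd}).$$
Define $S_i'$ with $\mathcal A$ and $\mathcal B$ exchanged. Both sequences increase, and $S_r\bowtie S_r'$. If $i$ is least with $v\in S_i$, put
$$s(v)=1-\tfrac1k\max(0,\ 2i-1).$$
If there is no such $i$, put $s(v)=0$. The formula gives $0$ for $i=r+1$, so $s$ is supported on $S_r$. Define $s'$ from the sets $S'_i$. Then $m(\sigma)=(s,s')$ lies in $B(G)$, and $m(\mathcal B,\mathcal A)=-m(\mathcal A,\mathcal B)$.

Now let $\sigma$ be a single edge $(\bar A,\bar B)$. On $S_0$ both $a$ and $s$ equal $1$, and outside $S_{r+1}$ both vanish. Suppose $v$ first appears in $S_i$, where $1\le i\le r+1$. Then it first appears among the even-indexed sets of $\bar A$ at index $i$ or $i+1$, or not at all if this index would be $r+2$. In each case $|a(v)-s(v)|\le1/k$. Likewise $|b(v)-s'(v)|\le1/k$.

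The segment from $e(\bar A)$ to $m(\bar A,\bar B)$ lies in $B(G)$. Indeed, along it the first half equals $1$ on $A_0$ and the second half equals $1$ on $B_0$. The supports stay inside those of $e(\bar A)$, because $B_r\subseteq A_{r+1}$. Hence
$$\operatorname{dist}\bigl(e(\bar A),\,m(\bar A,\bar B)\bigr)\le1/k.\tag{$\ast\ast$}$$
By symmetry, $-e(\bar B)$ is also within $1/k$ of $m(\bar A,\bar B)$. So $e$ is a homomorphism. ∎

*Proof of Theorem 3.* We treat the two directions in turn, each together with its statement about homotopy classes.

*From homomorphisms to maps.* Let $h\colon\Gamma_\ell\Omega_k(G)\to H$. By Lemma 7(3), $h\circ\rho$ is a homomorphism $B(G)_{<2\ell/k}\to H$. So $\widehat{h\circ\rho}$ is a $(k/\ell)$-Lipschitz $\mathbb Z_2$-map, and $\lambda(G,H)\le k/\ell$.

Suppose that $h$ represents $f$, and consider $\widehat\rho\colon B(G)\to B(\Omega_k(G))$. The points $x$ and $|p|(\widehat\rho(x))$ both see $c(x)$. The points $|h|(\widehat\rho(x))$ and $\widehat{h\circ\rho}(x)$ both see $h(\rho(x))$. By Lemma 6,
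$$f\ \simeq_{\mathbb Z_2}\ f\circ|p|\circ\widehat\rho\ \simeq_{\mathbb Z_2}\ |h|\circ\widehat\rho\ \simeq_{\mathbb Z_2}\ \widehat{h\circ\rho}.$$
Thus $\lambda(f)\le k/\ell$.

*From maps to homomorphisms.* Let $f\colon B(G)\to B(H)$ be an $L$-Lipschitz $\mathbb Z_2$-map with $L<k/\ell$. Then $f\circ e$ is a homomorphism $\Omega_k(G)\to B(H)_{<2/\ell}$. By Lemma 7, $h=c\circ f\circ e$ is a homomorphism $\Gamma_\ell\Omega_k(G)\to H$.

It remains to show that $h$ represents $f$ when also $L<k/3$. Extend $m$ linearly over the simplices of $B(\Omega_k(G))$. Let $z$ lie in the simplex of a chain $\sigma_0<\dots<\sigma_j$, and choose an edge $(\bar A,\bar B)$ of $\sigma_0$. Note that $z$ sees $\bar A$.

The points $m(\bar A,\bar B),m(\sigma_0),\dots,m(\sigma_j)$ all have first half $1$ on $A_0$ and second half $1$ on $B_0$. Their supports lie inside those of $m(\sigma_j)$. So their convex hull lies in $B(G)$, and $m$ is a $\mathbb Z_2$-map $B(\Omega_k(G))\to B(G)$. Both $m(z)$ and $|p|(z)$ see $p(\bar A)$, so $m\simeq_{\mathbb Z_2}|p|$ by Lemma 6.

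For $i\le r$, the set $S_i$ of any biclique in the chain lies between the sets $S_i$ and $S_{i+1}$ of the edge $(\bar A,\bar B)$. The same holds for $S'_i$. Hence each of $m(\sigma_0),\dots,m(\sigma_j)$ is within $2/k$ of $m(\bar A,\bar B)$ in the supremum norm. By convexity and $(\ast\ast)$,
$$\operatorname{dist}\bigl(m(z),e(\bar A)\bigr)\le3/k.$$
So $f(m(z))$ is at distance less than $1$ from $f(e(\bar A))$, and it therefore sees $h(\bar A)$. The point $|h|(z)$ also sees $h(\bar A)$. By Lemma 6,
$$|h|\ \simeq_{\mathbb Z_2}\ f\circ m\ \simeq_{\mathbb Z_2}\ f\circ|p|.\qquad∎$$
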